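\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{On uniform lower bounds of modular invariants for fibrations of small gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} Liu and Tan asked whether the Faltings height $\lambda(f)$ of a non-isotrivial fibration stays away from zero as the genus $g$ grows. This is known for hyperelliptic fibrations. We prove it for all fibrations of gonality at most $g^c$, where $c>0$ is absolute, with a lower bound that depends neither on the genus nor on the gonality. When the fibers do not cover a fixed irrational curve, or when the gonality is prime, we obtain the asymptotic bounds $\lambda\geq\frac1{48}$ and $\kappa\geq\frac14$. An explicit sequence of hyperelliptic fibrations attains both in the limit.

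\medskip
\noindent{\bf Keywords} modular invariants, lower bounds, gonality, volumes of foliations

\medskip
\noindent{\bf MSC(2020)} 14D06, 14H10, 14H51, 32M25

\section{Introduction}

\subsection{Modular invariants}

The ground field is $\mC$. A \emph{fibration} of genus $g\geq2$ is a morphism $f:S\to C$ from a smooth projective surface onto a smooth projective curve, with connected general fiber of genus $g$. Its \emph{modular invariants} $\lambda(f)$, $\delta(f)$, $\kappa(f)$ are the degrees on $C$ of the Hodge class, the boundary class and the class $\kappa=12\lambda-\delta$ of $\overline{\mathcal M}_g$. They are nonnegative rational numbers, so
\begin{equation}\label{eq:noether}
\lambda(f)\geq\kappa(f)/12 .
\end{equation}
The number $\lambda(f)$ is the stable Faltings height of the generic fiber. Both $\lambda(f)$ and $\kappa(f)$ are positive when $f$ is non-isotrivial.

Let $\lambda(g)$ be the least value of $\lambda(f)$ among non-isotrivial fibrations of genus $g$. Liu and Tan \cite{LT} proved that $\lambda(2)=\frac1{60}$, and that $\lambda(f)\geq\frac1{16g(2g+1)}$ if $g\geq4$ and $\delta(f)\neq0$. Liu and Wang \cite{LW} proved that $\lambda(3)=\frac1{60}$. The following is \cite[Question 1.8]{LT}.

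\begin{question}\label{question}
Is $\liminf_{g\to\infty}\lambda(g)$ positive?
\end{question}

L\"u and Zhang \cite{LZ} recently showed that non-isotrivial hyperelliptic fibrations satisfy $\kappa(f)\geq\frac1{15}$, hence $\lambda(f)\geq\frac1{180}$. They report a similar independent result of J.~Wang.

Write $\gon(f)$ for the gonality of a general fiber. We answer Question \ref{question} for every fixed gonality, and even for gonality growing like a small power of the genus, with one and the same constant.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $c>0$ such that every non-isotrivial fibration $f$ of genus $g$ with $\gon(f)\leq g^c$ satisfies
$$\kappa(f)\geq\frac1{42},\qquad \lambda(f)\geq\frac1{504}.$$
\end{theorem}

We say that $f$ has a \emph{constant quotient} if its general fiber maps onto a fixed curve of positive genus.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is $c>0$ with the following property. Let $f$ be a non-isotrivial fibration of genus $g$ with $\gon(f)\leq g^c$. If $f$ has no constant quotient, or if $\gon(f)$ is prime, then
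$$\kappa(f)\geq\frac14-\varepsilon,\qquad \lambda(f)\geq\frac1{48}-\varepsilon.$$
\end{theorem}

The constants in Theorem \ref{thm:sharp} cannot be improved.

\begin{theorem}\label{thm:example}
For every $g\geq4$ with $g\equiv1\pmod 3$ there is a hyperelliptic fibration $f$ of genus $g$ over $\mP^1$ with
$$\lambda(f)=\frac{g-1}{12(4g+5)},\qquad \kappa(f)=\frac{4g-7}{4(4g+5)},\qquad \delta(f)=\frac{3}{4(4g+5)}.$$
\end{theorem}

For instance, $\lambda(4)\leq\frac1{84}$. Let $\lambda_{\rm hyp}(g)$ and $\kappa_{\rm hyp}(g)$ be the minima over non-isotrivial hyperelliptic fibrations of genus $g$. Theorems \ref{thm:sharp} and \ref{thm:example} give the exact lower limits.

\begin{corollary}
$\liminf_{g\to\infty}\lambda_{\rm hyp}(g)=\frac1{48}$ and $\liminf_{g\to\infty}\kappa_{\rm hyp}(g)=\frac14$.
\end{corollary}

We do not compute $c$. Question \ref{question} remains open for fibrations of larger gonality.

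\subsection{Volumes of foliations}

Hacon and Langer \cite{HL} asked whether the volumes of foliations of general type on surfaces have a positive lower bound. The foliation defined by $f$ has volume $\kappa(f)$, by L\"u and Tan \cite{LuT}, and Question \ref{question} is the algebraically integrable case of their question. Guo, Hu and L\"u \cite{GHL} obtained the sharp bound $\frac16$ for foliations of positive geometric genus. Theorem \ref{thm:uniform} gives a uniform volume bound with no assumption on the geometric genus. It also shows that gonality alone controls the volume from below.

\begin{corollary}\label{cor:gon}
There is an absolute constant $a_1$ such that $\kappa(f)\geq\gon(f)^{-a_1}$ for every non-isotrivial fibration $f$.
\end{corollary}

\subsection{Method}

For a hyperelliptic curve, every collision of branch points makes the curve degenerate. For covers of higher degree this fails, because colliding branch points may belong to different sheets. So the branch points may move much more than the curve does, and a lower bound for their motion is of no direct use.

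We argue in the other direction. Suppose that $\kappa(f)\leq1$. The Hodge index theorem on the Galois closure bounds the motion of the branch points by a power of the gonality. It follows that the curve traced by the branch points has very small genus compared with its degree over the base. For this step we use the differential invariants of a binary form, that is, Olver's signature \cite{Ol}, which L\"u and Zhang introduced into this problem. The Riemann--Hurwitz formula then leaves two possibilities, and each of them forces degenerations that contribute $\frac14$ to $\kappa(f)$ in the limit.

The paper is arranged as follows. Section \ref{sec:prel} contains the intersection formulas. Section \ref{sec:branch} studies the branch curve, and Section \ref{sec:local} its local monodromy. The lower bounds are proved in Section \ref{sec:lower}, and the examples are constructed in Section \ref{sec:opt}.

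\section{Preliminaries}\label{sec:prel}

\subsection{Normalized intersection numbers}

Let $K=\mC(C)$, and let $F$ be the generic fiber of $f$. We work over a Galois cover $C'\to C$ of degree $N$, enlarged whenever necessary, and \emph{divide all intersection numbers by $N$}. Let $X\to C'$ be the stable model of $F$, and put $P=\omega_{X/C'}$. If $f$ is non-isotrivial, then $P$ is nef and $P^2=\kappa(f)>0$ \cite{Ar}. We keep the name of a divisor when pulling it back to a higher model.

A node $uv=s^\theta$ over $C'$ has \emph{thickness} $\theta$. Its \emph{length} is $\theta/e$, where $e$ is the ramification index of $C'\to C$ at that point. Thus the sum of all thicknesses, divided by $N$, is the sum of the lengths in one fiber above each point of $C$.

We write $\deg D$ for the degree of a $\mQ$-Cartier divisor $D$ on a general fiber. By the Hodge index theorem, $\|D\|=(-D^2)^{1/2}$ is a seminorm on divisors of degree zero. In particular, if $D_1$ and $D_2$ have positive degree and $D_1^2\geq0$, then
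\begin{equation}\label{eq:hodge}
D_2^2\leq 2\,\frac{\deg D_2}{\deg D_1}\,D_1\cdot D_2 .
\end{equation}

\subsection{Pointed rational curves}

Let $B=\{x_1,\dots,x_b\}\subset\mP^1(\bar K)$ be Galois stable, with $b\geq6$. Let $Y\to C'$ be the stable pointed model, and denote the sum of its marked sections again by $B$. Put
$$\omega=\omega_{Y/C'},\qquad L=\omega+B,\qquad \psi_i=\omega\cdot x_i=-x_i^2,\qquad \Psi=\sum_i\psi_i .$$
The divisor $L$ is nef, and $\psi_i\geq0$.

Each point of $C$ gives a dual tree. An edge divides $B$ into two parts $I$ and $I^c$. We name the edge by the smaller part $I$ and write $\ell_I$ for its length. Sums over $I$ run over the edges of all these trees.

If a divisor $M$ has degree $a$, and degree $m_I$ on the side $I$ of each edge, then
\begin{equation}\label{eq:identity}
M^2+a\,M\cdot\omega=\sum_I\ell_I\,m_I(a-m_I).
\end{equation}
Indeed, both sides vanish on a $\mP^1$-bundle, and they change by the same amount when a smooth point of a reduced fiber is blown up. Taking $M=x_i-x_j$ and $M=\omega$ gives
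\begin{equation}\label{eq:psi}
\psi_i+\psi_j=\sum_{I\text{ separates }i,j}\ell_I,\qquad
\Psi=\sum_I\ell_I\frac{|I||I^c|}{b-1},\qquad
L^2=\Psi-\sum_I\ell_I\geq\frac\Psi3 .
\end{equation}

\subsection{Admissible covers}

Let $\pi:F\to\mP^1_K$ have degree $k$ and branch set $B$. For $C'$ large enough, the normalization $\pi:X'\to Y$ of $Y$ in $F$ is an admissible cover \cite{HM}. It is finite, and \'etale away from $B$ and the nodes. The preimage of $B$ consists of disjoint sections $y$, with ramification indices $e_y$, and
$$\omega_{X'/C'}+\sum y=\pi^*L .$$
A node of local degree $e$ above the edge $I$ has length $\ell_I/e$.

A \emph{piece} over $I$ is a connected component $U$ of the preimage of the side $I$. On a nearby smooth fiber it corresponds to a component of the preimage of a disc containing exactly the branch points in $I$. We regard $U$ as this surface with boundary. The pieces which are discs are rational tails. Let $r_I$ be the number of ramification points on those pieces over $I$ which are not discs.

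The next lemma is a form of the boundary formulas on Hurwitz spaces in \cite{KKZ,GK}.

\begin{lemma}\label{lem:formula}
Let $\sigma>0$. Call an edge \emph{light} if $|I|\leq\sigma$, and \emph{heavy} otherwise. Then
$$\kappa(f)\geq\sum_{I\text{ heavy}}\ell_I\Big(\frac32\,\frac{|I||I^c|}{b}-k\Big)+\frac12\sum_{I\text{ light}}\ell_Ir_I-\frac{k^2\sigma^2}{b}\,\Psi .$$
\end{lemma}

\begin{proof}
Put $w_i=\sum_{\pi(y)=x_i}(e_y-1/e_y)$, so that $\frac32\leq w_i\leq k$. Put $w_I=\sum_{i\in I}w_i$ and $w=\sum_iw_i$. Since $y^2=-\psi_i/e_y$, squaring $\pi^*L$ gives
\begin{equation}\label{eq:omega}
\omega_{X'/C'}^2=\sum_iw_i\psi_i-k\sum_I\ell_I .
\end{equation}
Multiply the first formula of \eqref{eq:psi} by $w_iw_j$ and sum over $i<j$. This gives $\sum w_i\psi_i\geq\sum\ell_Iw_Iw_{I^c}/w$.

Contracting the rational tails raises $\omega_{X'/C'}^2$ by the total length of their nodes, including the attaching nodes. Writing $d_U$ for the degree of a piece, we obtain
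$$\kappa(f)\geq\sum_I\ell_I\Big(\frac{w_Iw_{I^c}}{w}-k+\sum_{U\text{ disc over }I}\frac1{d_U}\Big).$$
For a heavy edge we use $w_Iw_{I^c}/w\geq\frac32|I||I^c|/b$. For a light edge we use $w_Iw_{I^c}/w\geq w_I-k^2\sigma^2/b$, together with the Riemann--Hurwitz formula
$$w_I-k=\sum_U\Big(-\chi(U)+\sum_{y\in U}\big(1-\tfrac1{e_y}\big)\Big).$$
If $U$ is not a disc, its term is at least half the number of its ramification points. If $U$ is a disc, its term plus $1/d_U$ is zero when $U$ has at most one ramification point, and positive otherwise. Finally $\sum\ell_I\leq\Psi$.
\end{proof}

\subsection{A crude bound in terms of the genus}

We need the following bound for the reduction in Section \ref{sec:lower} and for Corollary \ref{cor:gon}. The proof uses the classical differential invariants of a projective curve \cite{Wi} and the degree count of \cite[\S4]{LZ}.

\begin{lemma}\label{lem:crude}
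There is an absolute constant $a_0$ such that $\kappa(f)\geq g^{-a_0}$ for every non-isotrivial fibration $f$.
\end{lemma}

\begin{proof}
The direct image $E$ of $\omega_{X/C'}^3$ has rank $r=5g-5$ and nonnegative degree. The Wronskian $W$ of a local basis is a section of $\omega_{X/C'}^h\otimes\det E^{-1}$, where $h=3r+\binom r2$. Hence $hP-\operatorname{div}W$ is nef. The rule
$$\nabla(s\,dx^m)=\Big(s'-\frac mh\frac{W'}Ws\Big)dx^{m+1}$$
defines a meromorphic connection along the fibers. On a general fiber, the tricanonical forms are the solutions of an equation
$$\nabla^rs+\alpha_1\nabla^{r-1}s+\dots+\alpha_rs=0 .$$
By Cramer's rule, $\alpha_i$ is a Galois invariant section of $\mathcal L^i$, where $\mathcal L=\omega_{X/C'}(r^2\operatorname{div}W)$.

This equation does not have constant coefficients in any local coordinate $z$, since translations in $z$ would then induce automorphisms of the tricanonical curve. So some $\alpha_j$ is nonzero; otherwise take $z$ with $\nabla dz=0$. Now choose $z$ with $dz^j=\alpha_j$. The equation is determined by the functions $\alpha_i/dz^i$ and $\nabla\alpha_j/dz^{j+1}$. Their $j$-th powers are rational functions on $S$, and one of them, say $u$, is nonconstant on a general fiber.

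Suppose that these $j$-th powers and $(du/dz)^j$ are all algebraic over $\mC(u)$. At the points where $u$ takes a fixed general value, the germ of the equation then has only finitely many forms. This makes $f$ isotrivial. Hence two of these functions are algebraically independent.

Each of the two is a ratio of sections of $\mathcal L^m$ with $m\leq2r^3$. Together they define a dominant map $X\dashrightarrow\mP^1\times\mP^1$, whose degree is divisible by $N$. Since $P$ is nef, we get $1\leq\big(2r^3(1+r^2h)\big)^2\kappa(f)$.
\end{proof}

\section{Bounds for the branch curve}\label{sec:branch}

The main theorems will be reduced to the following statement.

\begin{theorem}\label{thm:main}
Consider a sequence of non-isotrivial fibrations with $g\to\infty$, each with a $K$-morphism $\pi:F\to\mP^1_K$ of degree $k=g^{o(1)}$. Assume that $g(F'')>g/k^3$ whenever $\pi$ factors over $\bar K$ as $F\to F''\to\mP^1$ with the second map of degree at least $2$. Then $\liminf\kappa(f)\geq\frac14$.
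\end{theorem}

We fix such a sequence until the end of \S\ref{subsec:main}, and we may assume $\kappa=\kappa(f)\leq1$. A quantity is called \emph{small} if it is at most $g^{o(1)}$. All assertions concern sufficiently late terms of the sequence. The Riemann--Hurwitz formula gives $b=g^{1+o(1)}$.

\subsection{The height of the branch points}

\begin{proposition}\label{prop:height}
The number $\Psi$ is small.
\end{proposition}

\begin{proof}
Put $a=2g-2$, $D=\sum(e_y-1)y$, $\eta=P\cdot D$ and $M=\pi_*P$. The divisor $M$ on $Y$ is nef of degree $a$. From $\omega_{X'/C'}=\pi^*\omega+D$ and \eqref{eq:identity} we get
\begin{equation}\label{eq:eta}
0\leq\eta=\kappa-M\cdot\omega\leq\kappa+M^2/a .
\end{equation}

Let $Z\to Y$ be the admissible cover given by the geometric Galois closure of $\pi$, and let $G$ be its group. On $Z$ we divide degrees and intersection numbers also by $|G|$, so that pullback from $Y$ preserves them. Let $p_1,\dots,p_k:Z\to X'$ be the sheets, and put $P_i=p_i^*P$. Then $\deg P_i=a/k$ and $P_i^2=\kappa/k$, and $M$ pulls back to $\sum P_i$. Therefore
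\begin{equation}\label{eq:M}
M^2=k\kappa+\sum_{i<j}\|P_i-P_j\|^2 .
\end{equation}

In Knudsen's modification of $X\times_{C'}X$ \cite{Kn}, which is the pullback of $\overline{\mathcal M}_{g,2}$, the diagonal is a Cartier divisor isomorphic to $X$ with normal bundle $-P$. Blow up $Z$ so that every $(p_i,p_j)$ with $i\neq j$ becomes a morphism to this modification. Let $\Delta_{ij}$ be the pullback of the diagonal. It is effective, and
$$\Delta_{ij}^2=-P_i\cdot\Delta_{ij}=-P_j\cdot\Delta_{ij}.$$

For fixed $i$, the horizontal parts of the $\Delta_{ij}$ add up to the horizontal part of $p_i^*D$. This is seen in the local form $z\mapsto z^{e}$ of $\pi$. Moreover $\pi$ is \'etale at the generic point of every fiber component, so distinct sheets are distinct there. Hence each vertical component of $\Delta_{ij}$ is contracted in $X$. It follows that
$$0\leq P_i\cdot\Delta_{ij}\leq\eta,\qquad c_{ij}:=\frac{\deg\Delta_{ij}}{\deg P_i}\leq\frac{\deg D}{a}\leq2 .$$
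Consequently
\begin{equation}\label{eq:close}
\|\Delta_{ij}-c_{ij}P_i\|^2\leq(1+2c_{ij})\eta\leq5\eta .
\end{equation}
The same holds with $P_j$ in place of $P_i$, so $c_{ij}\|P_i-P_j\|\leq2\sqrt{5\eta}$.

Join $i$ to $j$ when $c_{ij}\geq k^{-6}$. We claim that this $G$-invariant graph is connected. Otherwise its components define an intermediate cover $F''\to\mP^1$ of degree at least $2$. At a branch point of $F''$, each inertia group has a cycle meeting two components. Such a branch point therefore contributes at least $1/k$ to the sum of $\deg\Delta_{ij}$ over unordered pairs in different components. That sum is at most $k^{-5}g$. So $F''$ has at most $k^{-4}g$ branch points, and its genus is at most $g/k^3$. This contradicts the hypothesis.

By the triangle inequality, $\|P_i-P_j\|^2\leq20k^{14}\eta$ for all $i,j$. Now \eqref{eq:eta} and \eqref{eq:M} give $\eta\leq1+o(1)+o(1)\eta$. Thus $\eta\leq2$, and all $\|P_i-P_j\|$ are small. By \eqref{eq:close} and the Cauchy--Schwarz inequality, every number
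$$P_l\cdot\Delta_{ij}=P_i\cdot\Delta_{ij}+(P_l-P_i)\cdot(\Delta_{ij}-c_{ij}P_i)+\frac{c_{ij}}2\|P_l-P_i\|^2$$
is small. Hence
$$M\cdot L\leq M\cdot\omega+M\cdot\pi_*D\leq\kappa+\sum_l\sum_{i\neq j}P_l\cdot\Delta_{ij}$$
is small. By \eqref{eq:hodge}, $L^2$ is small, and \eqref{eq:psi} finishes the proof.
\end{proof}

\subsection{The genus of the branch curve}

Only finitely many covers of degree $k$ have a given branch set. So the map $C\dashrightarrow M_{0,b}/S_b$ defined by $B$ is nonconstant. Let $C_0$ be the smooth projective model of its image, and let $K_0\subset K$ be the function field of $C_0$.

Let $A\subset\mathrm{PGL}_2(\bar K)$ be the stabilizer of $B$. Let $\CG$ be the group of semilinear automorphisms of $(\mP^1_{\bar K},B)$ over $K_0$. There is an exact sequence
$$1\to A\to\CG\to\Gal(\bar K/K_0)\to1 ,$$
and $\CG$ contains $\Gal(\bar K/K)$ with index $[K:K_0]\,|A|$. The Galois set $B/A$ defines a smooth projective curve $B_0\to C_0$, which may be disconnected.

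\begin{proposition}\label{prop:genus}
The number $[K:K_0]\,|A|$ is small. So is the sum of the genera of the components of $B_0$.
\end{proposition}

\begin{proof}
Let $Y_0$ be a surface with function field $\bar K(x)^{\CG}$. Its general points are the isomorphism classes of triples consisting of $\mP^1$, a member of our family of branch sets, and a further point. The components of $B_0$ are birational to distinct curves on a model of $Y_0$, namely the images of the marked sections.

Consider the $\CG$-invariant section
$$q=\sum_{i<j}\Big(d\log\frac{x-x_i}{x-x_j}\Big)^2=Q(x)\,dx^2$$
of $2L$. Its polar set on the generic fiber is $B$. Let $z$ be a local coordinate along the fibers with $dz^2=q$, and denote $d/dz$ by a dot. The Schwarzian derivative of $x$ with respect to $z$ is
$$J=\frac{5Q'^2-4QQ''}{8Q^3}.$$
It has the constant value $-1/(2b-2)$ along $B$, and a pole at each zero of $q$. So it is nonconstant on a general fiber. The functions $J$, $\dot J^2$, $\ddot J$ are rational and $\CG$-invariant.

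The germ $J(z)$ determines $x(z)$ up to a M\"obius transformation. It therefore determines $q$, and hence the corresponding point of $Y_0$. We use this twice. If $J$ and $\dot J^2$ were algebraically dependent, only finitely many germs would occur at a fixed general value of $J$, and $B$ would have constant moduli. So they are independent. Near a general point of the image, $\ddot J$ is then a holomorphic function of $J$ and $\dot J^2$. By uniqueness for differential equations, the values of $J,\dot J^2,\ddot J$ determine the germ $J(z)$ up to $z\mapsto-z$. Thus
$$(1:J:\dot J^2:\ddot J)$$
maps $Y_0$ birationally onto a surface $V\subset\mP^3$.

The form $q^3J$ is a section of $6L$. Along a fiber component this is checked by choosing $x$ to be a coordinate on that component. If $s$ is a section of $mL$, then $q\,ds-\frac m2s\,dq$ is a section of $(m+3)L$. Hence the four coordinates above, multiplied by $q^9$, are sections of $18L$. Since $L$ is nef,
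$$[K:K_0]\,|A|\,\deg V\leq18^2L^2,$$
and the right side is small.

Choose a smooth model of $Y_0$ on which $J$ is a morphism and on which the components of $B_0$ appear. They all lie in one fiber of $J$. The sum of the geometric genera of the components of a fiber is at most the corresponding sum for a general fiber. A general fiber is birational to a plane curve of degree at most $\deg V$. So the sum is at most $(\deg V)^2$.
\end{proof}

\section{Local monodromy}\label{sec:local}

Fix an integer $n_0\geq2$, independent of the term of the sequence. From now on, light and heavy refer to $\sigma=b^{0.1}$.

\subsection{The main component}

Let $\tau\in C_0$ have local parameter $t$, and embed $\bar K$ over $K_0$ in the field $\Omega$ of Puiseux series in $t$. Let $\gamma$ be the automorphism of $\Omega$ given by $t^{1/n}\mapsto e^{2\pi i/n}t^{1/n}$. Each $\gamma^n$ has $|A|$ lifts to $\CG$.

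Let $T_\tau$ be the dual tree of $B$ over $\Omega$, with lengths normalized so that $t$ has valuation $1$. The tree at a point of $C$ above $\tau$ is $T_\tau$ multiplied by the ramification index. In particular
\begin{equation}\label{eq:localpsi}
\sum_{I\in T_\tau}\ell_I|I||I^c|\leq b\Psi .
\end{equation}

A \emph{branch} at a vertex $v$ is the set of marked points beyond an edge at $v$. We call $v$ \emph{$n$-rational} if there is a coordinate $x$ on $\mP^1_\Omega$ which restricts to a coordinate on the component $v$, and in which $B$ is stable under $\gamma^n$. Two facts will be used repeatedly.

\smallskip
(a) \emph{Let $v$ be $n$-rational, and let $I'$ be a $\gamma^n$-stable subset of a branch at $v$, with $|I'|\geq2$. Then $I'$ lies beyond a path of length $1/(n|I'|)$ starting at $v$. If $I'$ is fixed pointwise, then it lies beyond a path of length $1/n$.}

Indeed, we may assume that the branch specializes to $x=0$. Each point of $I'$ has degree at most $|I'|$ over $\mC((t^{1/n}))$, so its valuation is at least $1/(n|I'|)$. A fixed point has valuation at least $1/n$. In particular, the edge leading to a branch $I$ has length at least $1/(n|I|)$.

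\smallskip
(b) \emph{An $n$-rational vertex and a different $n'$-rational vertex have distance at least $1/(nn'|A|)$.}

Indeed, the two coordinates are fixed by two lifts of $\gamma^{nn'}$. These lifts have the same $j$-th power for some $1\leq j\leq|A|$. So the change of coordinates is defined over $\mC((t^{1/nn'j}))$.

\smallskip
We call a vertex, or its component, \emph{main} if it carries at least $b^{0.8}$ marked points and is $n$-rational for some $n\leq n_0$. By (b) and \eqref{eq:localpsi}, there is at most one main vertex. If it exists, let $n(v)$ be the least such $n$, let $\theta b$ be the number of marked points on it, and put $\mu_\tau=\theta/n(v)$. Otherwise put $\mu_\tau=0$.

Let $\rho_\tau$ be the number of points of $B_0$ above $\tau$, divided by the degree of $B_0\to C_0$.

\begin{lemma}\label{lem:rho}
We have $\rho_\tau\leq\mu_\tau+1/n_0+o(1)$, uniformly in $\tau$. If $T_\tau$ has a heavy edge, then
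$$\sum_{I\in T_\tau\text{ heavy}}\ell_I\frac{|I||I^c|}b\geq\mu_\tau .$$
\end{lemma}

\begin{proof}
Let $\Phi\subset B$ be the fixed set of a lift of $\gamma^n$ with $n\leq n_0$, and suppose that $|\Phi|\geq b^{0.9}$. In the stable tree of $\Phi$, choose a vertex $v$ such that no direction at $v$ contains more than half of $\Phi$. It is also a vertex of $T_\tau$. Sending three points of $\Phi$ in different directions to $0,1,\infty$ shows that $v$ is $n$-rational.

By (a), a branch $I$ at $v$ contributes at least $|I\cap\Phi|\,|\Phi|/(2n)$ to the left side of \eqref{eq:localpsi}. Here we take $I'=I$ if $|I\cap\Phi|\leq1$, and $I'=I\cap\Phi$ otherwise. So at most $2nb^{0.1}\Psi$ points of $\Phi$ are not on $v$. Hence $v$ is main, and $n(v)\leq n$.

For $x_i\in B$, let $n_i$ be the length of the $\gamma$-orbit of its class in $B/A$. Then $x_i$ is fixed by a lift of $\gamma^{n_i}$. There are only $n_0|A|$ lifts with exponent at most $n_0$. So, with $o(b)$ exceptions, a point with $n_i\leq n_0$ lies on the main vertex and has $n_i\geq n(v)$.

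Now $\rho_\tau$ is the average of $1/n_i$ over $B/A$. Since $A$ has at most three non-free orbits, this differs from the average over $B$ by $o(1)$. The first assertion follows.

For the second, we may assume that a main vertex $v$ exists. The edge at $v$ in the direction of a heavy edge is itself heavy. By (a), it contributes at least $\theta/n(v)$.
\end{proof}

Define the \emph{weight} $n_\tau$ to be $n(v)$ if $T_\tau$ has a main vertex $v$ and no heavy edge. Otherwise put $n_\tau=\infty$. All but finitely many weights equal $1$. At a point of finite weight, every branch at the main vertex has at most $\sigma$ points.

\begin{lemma}\label{lem:cusp}
Some point of $C_0$ has infinite weight.
\end{lemma}

\begin{proof}
Suppose not. Contract everything except the main component in each fiber of $Y$. This gives a $\mP^1$-bundle $\bar Y\to C'$ with sections $\bar x_i$, on which $\Gal(C'/C)$ acts. Let $\bar\Psi$ be the degree of the equivariant line bundle
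$$\mathcal N=\bigotimes_i\bar x_i^*\,\omega_{\bar Y/C'},$$
divided by $N$. We have $(\bar x_i-\bar x_j)^2=0$ and $\bar x_i\cdot\bar x_j=\sum_{I\ni i,j}\ell_I$. Summing over all pairs gives
$$-(b-1)\bar\Psi=\sum_I\ell_I|I|(|I|-1).$$
There is at least one edge, because $M_{0,b}$ is affine. Hence $0<-\bar\Psi\leq b^{-0.8+o(1)}$.

On the other hand, an inertia element of $C'/C$ acts through a lift of a power of $\gamma$. Its $n_0!$-th power acts on the main component as an element of $A$. So its $n_0!|A|$-th power acts trivially on that component, and on the fiber of $\mathcal N$. Thus $\mathcal N^{n_0!|A|}$ descends to $C$, and $|\bar\Psi|\geq1/(n_0!|A|)$. This is a contradiction, since $|A|$ is small.
\end{proof}

\subsection{Monodromy of the cover}

The weights were defined from the branch set alone, and $F$ need not be defined over $K_0$. The next lemma shows that they nevertheless control the monodromy of $F$. The principle behind it is that a degeneration with two large, weakly joined parts has large height; compare \cite{Zh}.

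\begin{lemma}\label{lem:lift}
Let $\tau$ have finite weight. Let $x$ be a coordinate showing that the main vertex is $n$-rational, for some $n$. Then the admissible reduction of $F$ has a single component $\bar F$ over the main component. Moreover, $\gamma^n$ lifts to a semilinear automorphism of $F_\Omega$ which fixes $x$ and acts trivially on $\bar F$.
\end{lemma}

\begin{proof}
Let $F^\gamma\to\mP^1$ be the conjugate of $F\to\mP^1$ by the lift of $\gamma^n$ that fixes $x$. Let $W$ be either $F$ or the normalization of a geometric component of $F\times_{\mP^1}F^\gamma$. It is a connected cover of degree at most $k^2$, branched inside $B$. We claim that it has only one component over the main component.

Suppose not. The isomorphism class of this cover has a $\CG$-orbit of size $m\leq k\big([K:K_0]|A|\big)^2$, which is small. Take $C'$ Galois over $C_0$ and such that all members of the orbit have admissible models. Let $e$ be the ramification index of $C'$ over $\tau$. There are at least $N/e$ points above $\tau$, and $\CG$ permutes them transitively. After replacing $W$ by a member of its orbit, it is therefore reducible over the main component at $N/(em)$ or more of these points. At each of them choose one component $\Theta$ over the main component.

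In this paragraph and the next, intersection numbers are not divided by $N$. By (a) and \eqref{eq:localpsi}, the main vertex has at most $2n_0\Psi$ edges, and each has thickness at least $e/(n_0\sigma)$. The number $-\Theta^2$ is the sum of the inverse thicknesses of the nodes on $\Theta$. Hence
$$0<-\Theta^2\leq 2k^4n_0^2\Psi\sigma/e .$$

Let $y,y'$ be two sections of the model of $W$ above the same $x_i$. Apply the Hodge index theorem to $y-y'+\sum c_\Theta\Theta$ and optimize the coefficients $c_\Theta$. This gives
$$2N\psi_i\geq-y^2-y'^2\geq\sum_\Theta\frac1{-\Theta^2},$$
where the sum is over those $\Theta$ which meet exactly one of $y$ and $y'$. Now sum over all $i$ and all pairs $\{y,y'\}$. Each $\Theta$ occurs at least once for every marked point on the main component. We obtain
$$k^4N\Psi\geq\frac N{em}\cdot b^{0.8}\cdot\frac{e}{2k^4n_0^2\Psi\sigma}.$$
This says that $b^{0.7}$ is small, which is absurd. The claim is proved.

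Taking $W=F$ gives the first assertion. Since $\gamma^n$ acts trivially on the main component, conjugation induces an isomorphism $\iota:\bar F\to\bar F^\gamma$ of covers of that component. Both admissible covers are \'etale over its generic point. So the graph of $\iota$ is a component of the reduction of some $W$ in $F\times_{\mP^1}F^\gamma$.

By the claim, this $W$ has degree $k$. It is therefore the graph of an isomorphism $F\to F^\gamma$ reducing to $\iota$. Composing its inverse with the conjugation gives the required automorphism.
\end{proof}

\section{Lower bounds of modular invariants}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

Since $k$ and $\Psi$ are small, Lemma \ref{lem:formula} becomes
\begin{equation}\label{eq:final}
\kappa\geq\Big(\frac32-o(1)\Big)\sum_{I\text{ heavy}}\ell_I\frac{|I||I^c|}b+\frac12\sum_{I\text{ light}}\ell_Ir_I-o(1).
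\end{equation}
For a subset $T\subset C_0$, put
$$\chi_T=2g(C_0)-2+\sum_{\tau\in T}\Big(1-\frac1{n_\tau}\Big).$$

\medskip
\noindent\underline{Case 1}: $\chi_{C_0}>0$.

By Lemma \ref{lem:cusp}, there is a set $T$ of at most four points, one of them of infinite weight, with $\chi_T>0$. Then $\chi_T\geq\frac16$, the minimum being attained for the weights $(2,3,\infty)$ on $\mP^1$. The Riemann--Hurwitz formula for $B_0\to C_0$ and Proposition \ref{prop:genus} give
$$2g(C_0)-2+\sum_{\tau\in T}(1-\rho_\tau)\leq o(1).$$
We have $\mu_\tau\leq1/n_\tau$ at points of finite weight. So the first part of Lemma \ref{lem:rho} yields
$$\sum_{\tau\in T,\ n_\tau=\infty}\mu_\tau\geq\frac16-\frac4{n_0}-o(1).$$
A point with $n_\tau=\infty$ and $\mu_\tau>0$ has a heavy edge. By the second part of Lemma \ref{lem:rho} and \eqref{eq:final},
$$\kappa\geq\frac14-\frac6{n_0}-o(1).$$

\medskip
\noindent\underline{Case 2}: $\chi_{C_0}\leq0$.

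By Lemma \ref{lem:cusp}, $C_0=\mP^1$. Apart from one point of infinite weight, either at most one weight exceeds $1$, or exactly two weights do and both equal $2$. Hence there is a nonconstant map $\mC^*\to C_0$ which avoids the points of infinite weight, and whose ramification index $n\leq2$ at each point is a multiple of the weight of the image. It is an inclusion in the first situation and $u\mapsto u+u^{-1}$ in the second.

Consider a point of $\mC^*$, with image $\tau$ and index $n$, and any embedding $\bar K\subset\Omega$ over $K_0$. Lemma \ref{lem:lift} provides an automorphism $\tilde\gamma$ over $\gamma^n$.

Suppose that for some such choice there is a piece $U$, over an edge at the main vertex, which is not a disc. Let $r$ be the number of its ramification points, and let $I'\subset B$ be their image. Then $2\leq|I'|\leq r$. The piece $U$ is attached to $\bar F$, which $\tilde\gamma$ fixes pointwise. So $\tilde\gamma$ preserves $U$, and $I'$ is $\gamma^n$-stable. By (a), $I'$ lies beyond a path of length $1/(2r)$ from the main vertex.

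Every edge $I$ of this path is light. Shrinking the disc below $U$ to the disc of $I$ removes no branch value of $U$, so it does not change the topology of $U$. Therefore $r_I\geq r$, and \eqref{eq:final} gives
$$\kappa\geq\frac12\cdot\frac1{2r}\cdot r-o(1)=\frac14-o(1).$$

It remains to exclude the possibility that, for every choice, all these pieces are discs. In that case the stable reduction is always the smooth curve $\bar F$, and $\tilde\gamma$ acts trivially on it. So the classifying map to the universal deformation of $\bar F$ is invariant under the local monodromy around the given point of $\mC^*$.

Thus every branch of the multivalued moduli map on $\mC^*$ lifts, near every point, to a single-valued holomorphic map into Teichm\"uller space. By analytic continuation we obtain a nonconstant holomorphic map from the universal cover $\mC$ of $\mC^*$ to Teichm\"uller space. This is impossible, because Teichm\"uller space is a bounded domain.

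\medskip
In both cases $\kappa\geq\frac14-\frac6{n_0}-o(1)$. As $n_0$ is arbitrary, Theorem \ref{thm:main} follows. \qed

\subsection{Quotients of the generic fiber}

\begin{lemma}\label{lem:quot}
Let $f$ be non-isotrivial, and let $F\to F'$ be a $K$-morphism of degree at least $2$ onto a curve of genus $g'\geq1$.
\begin{enumerate}
\item[(1)] If $F'$ is non-isotrivial and $g'\geq2$, then $\kappa(F)\geq\frac{g-1}{2(g'-1)}\,\kappa(F')\geq\kappa(F')$.
\item[(2)] If $F'$ is non-isotrivial and $g'=1$, then $\kappa(F)\geq(g-1)/6$.
\item[(3)] If $F'$ is isotrivial, then $\kappa(F)\geq1/42$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a semistable model of $F$ over $C'$ which maps to the minimal semistable model of $F'$. Let $P'$ be the pullback of the relative dualizing sheaf of the latter. Logarithmic forms pull back to logarithmic forms, and $P$ is nef. Hence $\kappa(F)\geq P\cdot P'$.

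Statement (1) follows from \eqref{eq:hodge} and the inequality $g-1\geq2(g'-1)$. In case (2), $P'$ is numerically a multiple of the fiber, and $P\cdot P'=(2g-2)\deg(j)/12$, where $j:C\to\mP^1$ is the $j$-invariant.

For (3), suppose first that $g'\geq2$. The model of $F'$ is then $\Sigma\times C'$, and $H=\Gal(C'/C)$ acts on $\Sigma$ through a quotient $\bar H$. The map to $\Sigma$ is a morphism on $X$, and $P'$ is the pullback of $K_\Sigma$. The relative differential of this morphism vanishes on an $H$-invariant effective divisor $R\sim P-P'$, whose vertical components are contracted in $\Sigma$.

By the Hodge index theorem, $R\cdot P'=P\cdot P'>0$. The degree of $R\to\Sigma$ is a multiple of $|H|/|\bar H|$. By Hurwitz's bound on automorphism groups,
$$P\cdot P'\geq\frac{2g'-2}{|\bar H|}\geq\frac1{42}.$$

Suppose now that $g'=1$. After a base change of degree at most $6$, the Jacobian of $F'$ is constant. The Albanese map of the new total space then does not contract the general fiber. We use \cite[Corollary 1.4]{GHL}: a foliation of general type on an irregular surface with volume less than $\frac16$ is induced by the Albanese fibration. The volume equals $\kappa$ by \cite[Theorem 1.2]{LuT}. Hence $6\kappa(F)\geq\frac16$.
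\end{proof}

\subsection{Proof of Theorems \ref{thm:uniform} and \ref{thm:sharp}}

By \eqref{eq:noether}, it is enough to treat $\kappa$. If either theorem fails, there is a sequence of counterexamples with $g\to\infty$, with gonality $k_0=g^{o(1)}$, and with $\kappa\leq1$.

Suppose that $k_0$ is prime for infinitely many terms. The gonal pencil is then unique by the Castelnuovo--Severi inequality. It therefore descends to a map onto a conic over $K$, and this conic is $\mP^1_K$ by Tsen's theorem. The map has no proper intermediate curves, so Theorem \ref{thm:main} gives a contradiction.

In general, replace $F$ by a non-isotrivial $K$-quotient $F^*$ of least genus $g^*$. By Lemma \ref{lem:quot}, $g^*\geq2$ and $\kappa(F^*)\leq\kappa(F)$. Lemmas \ref{lem:quot} and \ref{lem:crude} also give $g-1\leq2(g^*)^{a_0+1}$. Gonality does not increase under quotients, and a constant quotient of $F^*$ is one of $F$. So the new sequence has the same properties as the old one. We may thus assume that every $K$-quotient of $F$ of smaller positive genus is isotrivial.

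Among the maps $F\to F'$ over $\bar K$ of degree $d$ with
$$2\leq d\leq k_0,\qquad g(F')\leq g/d^3,$$
choose one with $d$ minimal. The gonal map shows that such maps exist. We claim that the corresponding subfield of $\bar K(F)$ is unique.

Otherwise, two such subfields generate the function field of a curve $F''$. The map $F\to F''$ has degree $d''=d/j$ for some $j\geq2$. By the Castelnuovo--Severi inequality,
$$g(F'')\leq\frac{2jg}{d^3}+j^2\leq\frac{g}{2d''^3}+k_0^2<\frac g{d''^3}.$$
This is absurd if $d''=1$, and it contradicts the minimality of $d$ otherwise.

So $F\to F'$ descends to $K$. If $F'$ has positive genus, it is isotrivial. Then $f$ has a constant quotient and $\kappa\geq\frac1{42}$ by Lemma \ref{lem:quot}, so it is not one of our counterexamples. Hence $F'=\mP^1_K$. By the minimality of $d$, every intermediate curve other than $F'$ has genus greater than $g/d^3$. Theorem \ref{thm:main} gives $\liminf\kappa\geq\frac14$, a contradiction. \qed

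\begin{proof}[Proof of Corollary \ref{cor:gon}]
Let $k=\gon(f)\geq2$, and let $c$ be as in Theorem \ref{thm:uniform}. If $k\leq g^c$, then $\kappa(f)\geq\frac1{42}\geq k^{-6}$. Otherwise Lemma \ref{lem:crude} gives $\kappa(f)\geq k^{-a_0/c}$.
\end{proof}

\section{Proof of optimality, Theorem \ref{thm:example}}\label{sec:opt}

The examples realize the weights $(2,3,\infty)$ of Case 1. Put
$$m=\frac{4g+5}3,\qquad b=2g+2=\frac{3m-1}2 .$$
Then $m\equiv3\pmod4$ and $m\geq7$. The following map is a single-cycle Belyi map, as in \cite{LO}; we include the short construction.

\begin{lemma}\label{lem:belyi}
There is a unique rational function $R$ of degree $b$ which fixes each of $0,1,\infty$ with local degree $m$. It has no other critical points.
\end{lemma}

\begin{proof}
We look for binary forms $p_0,p_1$ of degree $b$ such that $p_0$, $p_0-p_1$ and $p_1$ vanish to order at least $m$ at $0$, $1$ and $\infty$ respectively. These are $3m$ linear conditions on $3m+1$ unknowns, so there is a nonzero solution. The two forms are not proportional, since otherwise a nonzero form of degree $b$ would have $2m>b$ zeros.

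Their Wronskian has degree $2b-2=3(m-1)$ and vanishes to order at least $m-1$ at each of the three points. Hence the vanishing sequence of the pencil is $(0,m)$ at these points and $(0,1)$ elsewhere. So $R=p_0/p_1$ has the required properties.

For two such functions, the numerator of the difference is a form of degree $2b=3m-1$ with $3m$ zeros. It therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By uniqueness, $R$ commutes with the group $S_3$ of M\"obius transformations permuting $0,1,\infty$. Its graph in $\mP^1_x\times\mP^1_t$ is thus invariant under the diagonal action of $S_3$. By Tsen's theorem, the generic fiber of
$$(\mP^1_x\times\mP^1_t)/S_3\to\mP^1_t/S_3$$
is a projective line. The graph descends to a reduced divisor of even degree $b$ on this line. A double cover branched along it defines a hyperelliptic fibration $f$ of genus $g$ over $\mP^1_t/S_3\cong\mP^1$.

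After the base change of degree $6$ to $\mP^1_t$, the branch set is $R^{-1}(t)$. It degenerates only at $t=0,1,\infty$. At each of these points, $m$ branch points come together as the vertices of a regular $m$-gon, while the other $b-m=(m-1)/2$ stay distinct. So the tree has one edge, of length $1/m$. Over the base of $f$ we get
$$\sum_I\ell_I=\frac36\cdot\frac1m=\frac1{2m},\qquad
\Psi=\frac1{2m}\cdot\frac{m(b-m)}{b-1}=\frac16 .$$

Both $m$ and $b-m$ are odd. The admissible double cover therefore has one node, of half the length of the edge. It joins components of genera $(m-1)/2$ and $(m-3)/4$, so it is stable. By \eqref{eq:omega},
$$\kappa(f)=\frac32\Psi-2\sum_I\ell_I=\frac14-\frac1m,\qquad \delta(f)=\frac1{4m},$$
and hence
$$\lambda(f)=\frac{\kappa(f)+\delta(f)}{12}=\frac{m-3}{48m}.$$
Substituting $m=(4g+5)/3$ gives the stated values.
\end{proof}

\end{document}
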